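# Nonlinear $L$-positive sets and their normals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simons showed that a closed linear $L$-positive subspace of a Banach SNL space is quasidense, and hence maximal, when its polar subspace is negative. We prove quasidensity without assuming linearity, positivity or the existence of an SNL dual. This gives an infinitesimal characterization of the maximally monotone sets of type (NI) over every Banach space $E$. We show that Fréchet normals suffice in this characterization exactly when $E$ and $E^*$ are Asplund spaces, and that the classical Brezis–Browder theorem holds exactly when $E$ is reflexive.

## 1. Introduction

Brezis and Browder [5] proved that, for reflexive $E$, *a closed linear monotone subspace of $E\times E^*$ is maximally monotone if, and only if, its adjoint is monotone*. Bauschke, Borwein, Wang and Yao [2] extended this to all Banach spaces, with "maximally monotone" strengthened to "maximally monotone of type (NI)". Simons derived their result from a theorem on Banach SNL spaces [17, Theorem 5.3]. In [18, Theorem 9.3] he removed the need for an SNL dual and obtained an equivalence. All of these results assume that the set is both linear and positive.

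A nonlinear counterpart is known in Hilbert spaces. Chieu, Lee, Mordukhovich and Nghia [7, Theorem 3.2] proved that *an operator with closed graph is maximally monotone if, and only if, it is hypomonotone and its regular coderivative is positive semidefinite*. We prove a theorem that contains both this and the linear results.

Sections 2–4 contain notation and the results that we quote. In Section 5 we define *polar-negative* sets by a local condition which, for a subspace, says that the polar subspace is negative. Theorem 5.4 shows that, for all closed sets, this condition is equivalent to a global separation property.

The main results are in Section 6. Theorem 6.1 shows that every closed polar-negative set is quasidense, in a strengthened sense. Theorem 6.2 shows that *a closed set is $L$-positive and quasidense if, and only if, it is hypopositive and polar-negative*. Thus positivity becomes part of the conclusion. In Section 7 we apply this to monotone sets.

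The last two sections determine when the statement can be simplified. Polar-negativity is tested on weak\*-compact convex sets of functionals. Theorem 8.2 shows that single functionals suffice exactly when $E$ and $E^*$ are Asplund spaces. In particular, the theorem of [7] holds in all reflexive spaces. Theorem 9.1 shows that "of type (NI)" can be omitted only when $E$ is reflexive, even for subspaces. This confirms the suggestion in [3, Section 1] and [4, Section 1.1] that there are no nonreflexive spaces of type (D).

## 2. Banach SNL spaces and the negative cone

All Banach spaces are real and nonzero, and "closed" means norm-closed. The distance between two sets is the infimum of the distances between their points, with $\inf\emptyset=\infty$. The following notions come from [17] and [18].

**Definition 2.1.** A *Banach SNL space* is a Banach space $B$ with a linear map $L\colon B\to B^*$ such that $\|L\|\le1$ and $\langle b,Lc\rangle=\langle c,Lb\rangle$ for all $b,c\in B$. Put
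$$q(b):=\tfrac12\langle b,Lb\rangle,\qquad r(b):=q(b)+\tfrac12\|b\|^2\ge0 .$$
A nonempty set $A\subset B$ is *$L$-positive* if $q\ge0$ on $A-A$. It is *quasidense* if $\inf_{a\in A}r(a-d)=0$ for every $d\in B$. For a linear subspace $A$, the *polar subspace* $A^0$ is its annihilator in $B^*$.

From now on, $(B,L)$ is a Banach SNL space and $U$ is the closed unit ball of $B^*$. Put
$$\sigma(c,b^*):=\langle c,b^*\rangle-q(c)-\tfrac12\|b^*-Lc\|^2,\qquad s(b^*):=\sup_{c\in B}\sigma(c,b^*).$$
Thus $s$ is the function $s_L$ of [18, Definition 5.1]. We define the *negative cone* by
$$N:=\{b^*\in B^*\colon s(b^*)\le0\}.$$
The function $\sigma$ is Lipschitz on bounded sets and $\sigma(\lambda c,\lambda b^*)=\lambda^2\sigma(c,b^*)$. Hence $N$ is closed and $\lambda N\subset N$ for all $\lambda\in\mathbb R$. It need not be convex.

For all $b,c\in B$ and $b^*\in B^*$,
$$\sigma(c,b^*)\le\langle b,b^*\rangle-q(b)+r(b-c),\tag{1}$$
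since the right side minus the left side is $\frac12\|b-c\|^2+\langle b-c,b^*-Lc\rangle+\frac12\|b^*-Lc\|^2\ge0$.

**Remark 2.2.** In [17] it is assumed that there is a *Banach SNL dual*, that is, a Banach SNL space $(B^*,\widetilde L)$ such that $\widetilde LL$ is the canonical embedding. Let $\widetilde q$ be its quadratic form. Then $\widetilde q(b^*-Lc)=\widetilde q(b^*)-\langle c,b^*\rangle+q(c)$, and so
$$\sigma(c,b^*)=\widetilde q(b^*)-\big[\widetilde q(b^*-Lc)+\tfrac12\|b^*-Lc\|^2\big].\tag{2}$$
In particular $s\le\widetilde q$, so a subspace on which $\widetilde q\le0$ lies in $N$.

If $A$ is $L$-positive, its *Fitzpatrick function* (see [9], [18]) is
$$\Phi_A(b):=\sup_{a\in A}\big[\langle b,La\rangle-q(a)\big]=q(b)-\inf_{a\in A}q(a-b).$$
It is proper, convex and lower semicontinuous, and it equals $q$ on $A$.

## 3. Connection with monotone sets

**Example 3.1.** Let $E$ be a Banach space. Let $B=E\times E^*$ with $\|(x,x^*)\|^2=\|x\|^2+\|x^*\|^2$, identify $B^*$ with $E^*\times E^{**}$, and put $L(x,x^*)=(x^*,\widehat x)$. Then $q(x,x^*)=\langle x,x^*\rangle$, and the $L$-positive sets are the nonempty monotone sets. By (2) and [17, Example 3.1],
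$$s(y^*,y^{**})=\langle y^*,y^{**}\rangle.\tag{3}$$
So $N$ does not change when $E$ is given an equivalent norm.

The adjoint of a linear subspace $A$ is $A^*=\{(y^*,-y^{**})\colon(y^*,y^{**})\in A^0\}$. It is monotone exactly when $A^0\subset N$.

A maximally monotone set $A$ is *of type (NI)* if $\inf_{(x,x^*)\in A}\langle y^*-x^*,y^{**}-\widehat x\rangle\le0$ for all $(y^*,y^{**})\in B^*$. By (3), this means that
$$\sup_{a\in A}\big[\langle a,b^*\rangle-q(a)\big]\ge s(b^*)\qquad(b^*\in B^*).\tag{4}$$
Type (NI) is equivalent to Gossez's type (D), by [14, Theorem 4.4]. The next lemma is also known.

**Lemma 3.2.** *A maximally monotone set $A$ of type (NI) is quasidense.*

**Proof.** By [18, Corollary 4.5 and Theorem 5.2], the set $\{k=q\}$ is quasidense whenever $k$ is proper, convex and lower semicontinuous, $k\ge q$, and its Fenchel conjugate satisfies $k^*\ge s$. Take $k=\Phi_A$. Maximality gives $k\ge q$ and $\{k=q\}=A$, and then (4) gives $k^*\ge s$. ∎

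## 4. Standard results from variational analysis

The following results can be found in [15, Chapter 2] and [16, Chapters 2–3].

**Ekeland's principle.** *Let $h$ be lower semicontinuous and bounded below on a complete metric space, let $h(x_0)<\infty$, and let $\varepsilon>0$. Then there exists $x$ such that $h(x)+\varepsilon\operatorname{dist}(x,x_0)\le h(x_0)$ and $x$ minimizes $h+\varepsilon\operatorname{dist}(\cdot,x)$.*

**The sum formula.** *If $f$ is real-valued, continuous and convex, and $k$ is proper, convex and lower semicontinuous, then $\partial(f+k)=\partial f+\partial k$.*

For such an $f$ and $\varepsilon>0$, let
$$\partial_\varepsilon f(z):=\{z^*\colon f(b)\ge f(z)+\langle b-z,z^*\rangle-\varepsilon\text{ for all }b\}.$$
Since $f$ is Lipschitz near $z$, this convex set is weak\*-compact, and it contains the nonempty set $\partial f(y)$ for all $y$ near $z$.

A functional $b^*$ is a *Fréchet normal* to $A$ at $a\in A$ if, for each $\varepsilon>0$, we have $\langle v,b^*\rangle\le\varepsilon\|v\|$ for all sufficiently small $v\in A-a$. The next two results are used only in Section 8.

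**Fabian's fuzzy sum rule** ([15, Theorem 2.33]). *Let $A$ be a closed subset of an Asplund space. Let $p$ be a continuous convex function whose restriction to $A$ has a local minimum, and let $\varepsilon>0$. Then there are a subgradient $b^*$ of $p$ at some point and a Fréchet normal $n^*$ to $A$ at some point such that $\|b^*+n^*\|\le\varepsilon$.*

**Norms on non-Asplund spaces.** *A Banach space that is not Asplund has an equivalent norm that is nowhere Fréchet differentiable.*

## 5. Normal sets

**Definition 5.1.** Let $a\in A\subset B$. A nonempty weak\*-compact convex set $K\subset B^*$ is *normal to $A$ at $a$* if, for each $\varepsilon>0$,
$$\min_{b^*\in K}\langle v,b^*\rangle\le\varepsilon\|v\|\quad\text{for all sufficiently small }v\in A-a.$$
A nonempty set $A$ is *polar-negative* if $\operatorname{dist}(K,N)=0$ whenever $K$ is normal to $A$ at some point.

The normal singletons are the Fréchet normals. The passage to convex sets of functionals is in the spirit of Pshenichnyi's upper convex approximations. Polar-negativity is a local property and is preserved by translation. We write
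$$p_{K,\varepsilon}(v):=\varepsilon\|v\|-\min_{b^*\in K}\langle v,b^*\rangle.$$
This is the support function of $\varepsilon U-K$. So it is convex and Lipschitz, and all its subgradients lie in $\varepsilon U-K$.

**Lemma 5.2.** *Let $A$ be a closed linear subspace and $a\in A$. A weak\*-compact convex set $K$ is normal to $A$ at $a$ if, and only if, it meets $A^0$. Hence $A$ is polar-negative if, and only if, $A^0\subset N$.*

**Proof.** If $K$ meets $A^0$, it is clearly normal. Otherwise, weak\* separation gives $v\in B$ that vanishes on $A^0$ and is positive on $K$. Since $A$ is closed, $v\in A$, and the small positive multiples of $v$ show that $K$ is not normal. The last assertion follows because $N$ is closed. ∎

The next lemma and theorem are of the same kind as the multidirectional mean value inequality of Clarke and Ledyaev [8]. See [11] for a primal form of that inequality. The quadratic term in the lemma will be essential in Section 6.

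**Lemma 5.3.** *Let $A$ be closed and polar-negative, with $0\in A$. Let $g=f+\mu q$, where $f\colon B\to\mathbb R$ is continuous and convex and $\mu\in\mathbb R$. Suppose that $g$ is bounded below, $g(b)\to\infty$ as $\|b\|\to\infty$, and $\inf_Ag>0$.*

*Then there exist $\gamma,R>0$ with the following property. For every $\varepsilon>0$ there exist $z\in B$ and $w^*\in\partial_\varepsilon f(z)+\mu Lz$ such that*
$$\|z\|\le R,\qquad\operatorname{dist}(w^*,N)<3\varepsilon,\qquad g(z)-\langle z,w^*\rangle\ge\gamma-3\varepsilon.\tag{5}$$

**Proof.** Choose $\gamma\in(0,1)$ such that $m:=\sqrt\gamma\,(g(0)+1)<\inf_Ag$. Note that $m>0$. Put
$$H(b,t):=t\,g(b/t)+\gamma/t,\qquad X:=\{(a,t)\in A\times(0,1]\colon H(a,t)\le m\}.$$
Then $(0,\sqrt\gamma)\in X$. Choose $\kappa\ge0$ with $g\ge-\kappa$. If $(a,t)\in X$, then
$$t_0:=\gamma/(m+\kappa)\le t<1\qquad\text{and}\qquad g(a/t)\le m/t_0 .$$
Hence $X$ is closed in $B\times\mathbb R$, and there exists $R>0$ such that $\|a/t\|\le R$ on $X$. Also $H\ge-\kappa$ on $X$.

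Let $\varepsilon>0$. Ekeland's principle gives $(a,t)\in X$ such that
$$H(a+v,t+\tau)-H(a,t)+\varepsilon(\|v\|+|\tau|)\ge0\tag{6}$$
whenever $(a+v,t+\tau)\in X$. This remains true on the rest of $A\times(0,1]$, where $H>m$. Put
$$z:=a/t,\qquad W:=\partial_\varepsilon f(z)+\mu Lz,\qquad\beta(w^*):=g(z)-\langle z,w^*\rangle-\gamma+3\varepsilon.$$

We estimate the increment in (6) for small $v$ and small $\tau\ge0$. Let $y:=(a+v)/(t+\tau)$ and $y^*\in\partial f(y)$. Then $y^*\in\partial_\varepsilon f(z)$. Since $(t+\tau)(y-z)=v-\tau z$,
$$(t+\tau)f(y)-tf(z)\le\tau f(z)+\langle v-\tau z,y^*\rangle.$$
The remaining part of $H$ is $(\mu q(b)+\gamma)/t$. Its Fréchet derivative at $(a,t)$ is
$$(v,\tau)\mapsto\tau\mu q(z)+\langle v-\tau z,\mu Lz\rangle-\tau\gamma/t^2 .$$
Since $t<1$, it follows from (6) that there exists $\delta>0$ such that
$$P(v,\tau):=\max_{w^*\in W}\big[\langle v,w^*\rangle+2\varepsilon\|v\|+\tau\beta(w^*)\big]\ge\varepsilon\tau\tag{7}$$
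whenever $v\in A-a$, $\|v\|\le\delta$ and $0\le\tau\le\delta$.

Taking $v=0$ and $\tau=\delta$ gives $w_0^*\in W$ with $\beta(w_0^*)\ge\varepsilon$. Now fix $v\in A-a$ with $\|v\|\le\delta$ and $\|v\|\|w_0^*\|\le\varepsilon\delta$. Then $P(v,\tau)\ge0$ for *all* $\tau\ge0$: use (7) when $\tau\le\delta$, and use $w_0^*$ when $\tau\ge\delta$.

It follows that the compact convex set
$$\big\{\big(\langle v,w^*\rangle+2\varepsilon\|v\|,\ \beta(w^*)\big)\colon w^*\in W\big\}\subset\mathbb R^2$$
meets $[0,\infty)^2$. Otherwise some linear form with coefficients $\lambda_1,\lambda_2\ge0$ would be strictly negative on it. By compactness we could take $\lambda_1>0$, and then $P(v,\lambda_2/\lambda_1)<0$.

Let $W_0:=\{w^*\in W\colon\beta(w^*)\ge0\}$, which is nonempty, convex and weak\*-compact. We have shown that $\max_{w^*\in W_0}\langle v,w^*\rangle+2\varepsilon\|v\|\ge0$ for all small $v\in A-a$. Thus $2\varepsilon U-W_0$ is normal to $A$ at $a$, and so has distance zero from $N=-N$. Consequently some $w^*\in W_0$ satisfies $\operatorname{dist}(w^*,N)<3\varepsilon$, which gives (5). ∎

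**Theorem 5.4.** *Let $A$ be any nonempty closed subset of $B$. The following are equivalent.*

(a) *$A$ is polar-negative.*

(b) *$0\in N$ and, whenever $a\in A$ and $C$ is a nonempty bounded convex set with $\operatorname{dist}(A,C)>0$, there exists $b^*\in N$ such that $\inf_{c\in C}\langle c-a,b^*\rangle>0$.*

**Proof.** (a)⟹(b). Since $\{0\}$ is normal to $A$, we have $0\in N$. We may suppose that $a=0$. Apply Lemma 5.3 with $f=\operatorname{dist}(\cdot,C)$ and $\mu=0$. For all $c\in C$,
$$0=f(c)\ge f(z)+\langle c-z,w^*\rangle-\varepsilon\ge\langle c,w^*\rangle+\gamma-4\varepsilon.$$
Choose $b^*\in N$ with $\|b^*+w^*\|<3\varepsilon$. Then $\langle c,b^*\rangle\ge\gamma-4\varepsilon-3\varepsilon\|c\|$ on $C$. Since $C$ is bounded, a small $\varepsilon$ gives (b).

(b)⟹(a). If (a) fails then, after a translation, there are $\varepsilon>0$ and a set $K$ normal to $A$ at $0$ with $\operatorname{dist}(K,N)>2\varepsilon$. Choose $\delta>0$ such that $p_{K,\varepsilon}\ge0$ on $\{v\in A\colon\|v\|\le2\delta\}$, and let
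$$C:=\Big\{v\in B\colon\|v\|\le\delta,\ \min_{k^*\in K}\langle v,k^*\rangle\ge2\varepsilon\delta\Big\}.$$
This set is bounded and convex. The Lipschitz function $p_{K,\varepsilon}$ is at most $-\varepsilon\delta$ on $C$, so $\operatorname{dist}(A,C)>0$.

Let $b^*\in N$. The weak\*-closed subspace $\mathbb Rb^*\subset N$ misses $K+2\varepsilon U$. So there is a vector $v$ of norm $\delta$ that is positive on $K+2\varepsilon U$ and satisfies $\langle v,b^*\rangle=0$. This $v$ belongs to $C$. Thus $C\neq\emptyset$, because $0\in N$, and every element of $N$ vanishes somewhere on $C$. This contradicts (b). ∎

## 6. Polar-negative sets and quasidensity

We now come to the main theorem. The use of the duality map in the proof of (a) is modelled on [17, Theorem 5.3(a)].

**Theorem 6.1.** *Let $A$ be a closed polar-negative subset of $B$, and let $d\in B$.*

(a) *For all $a_0\in A$ and $\theta\in(0,1]$,*
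$$\inf_{a\in A}\big[r(a-d)-\theta q(a-a_0)\big]\le0.$$

(b) *For every $a_0\in A$ there is a bounded sequence $(a_n)_{n\ge1}$ in $A$ such that*
$$r(a_n-d)\to0\qquad\text{and}\qquad\liminf_n q(a_n-a_0)\ge0.$$
*In particular, $A$ is quasidense.*

(c) *For all $b^*\in B^*$, $\ \sup_{a\in A}[\langle a,b^*\rangle-q(a)]\ge s(b^*)$.*

(d) *Suppose that there exists $\rho<1$ such that*
$$q(a-d)\ge-\tfrac{\rho}{2}\|a-d\|^2\qquad(a\in A).\tag{8}$$
*Then $d\in A$, and $q(a-d)\ge0$ for all $a\in A$.*

**Proof.** In (a) and (b) we may suppose that $a_0=0$. Let
$$f(b):=r(b-d)-q(b)=\tfrac12\|b-d\|^2-\langle b,Ld\rangle+q(d).$$
This function is continuous, convex and bounded below, and it tends to $\infty$ with $\|b\|$. Let $g:=r(\cdot-d)-\theta q$. Then
$$g=f+(1-\theta)q=\theta f+(1-\theta)\,r(\cdot-d)\ge\theta f.\tag{9}$$

(a) Suppose that $\inf_Ag>0$. By (9), Lemma 5.3 applies with $\mu=1-\theta$. For $\varepsilon\in(0,1)$, take $z$ and $w^*$ as in that lemma, and put
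$$c:=z-d,\qquad x:=c-\theta z,\qquad c^*:=w^*-Lx.$$
Then $c^*\in\partial_\varepsilon f(z)+Ld=\partial_\varepsilon\big(\frac12\|\cdot\|^2\big)(c)$, which means that
$$\tfrac12\|c\|^2+\tfrac12\|c^*\|^2\le\langle c,c^*\rangle+\varepsilon.$$
Hence $\big|\|c^*\|-\|c\|\big|\le\sqrt{2\varepsilon}$. Since $\|z\|\le R$, all these vectors stay bounded as $\varepsilon\to0$, and
$$\langle c,c^*\rangle-\tfrac12\|c^*\|^2\ge\tfrac12\|c\|^2-\varepsilon .$$
Using this, the identity $c^*+Lc=w^*+\theta Lz$, and (5), we obtain
$$\begin{aligned}
\sigma(x,w^*)&=\langle x,c^*\rangle+q(x)-\tfrac12\|c^*\|^2\\
&\ge r(c)-\theta\langle z,c^*+Lc\rangle+\theta^2q(z)-\varepsilon\\
&=r(c)-\theta\langle z,w^*\rangle-\theta^2q(z)-\varepsilon\\
&=(1-\theta)r(c)+\theta\big[g(z)-\langle z,w^*\rangle\big]-\varepsilon\\
&\ge\theta\gamma-4\varepsilon.
\end{aligned}$$
On the other hand, $\sigma(x,\cdot)\le0$ on $N$, $\operatorname{dist}(w^*,N)<3\varepsilon$, and $\sigma$ is Lipschitz on bounded sets. So $\sigma(x,w^*)\le M\varepsilon$, with $M$ independent of $\varepsilon$. For small $\varepsilon$ this is a contradiction.

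(b) By (a), choose $a_n\in A$ with $r(a_n-d)-q(a_n)/n\le1/n^2$. By (9), $f(a_n)\le1/n$, so $(a_n)$ is bounded. Since $r\ge0$, it follows that $r(a_n-d)\to0$ and $q(a_n)\ge-1/n$.

(c) By (1), $\langle a_n,b^*\rangle-q(a_n)\ge\sigma(d,b^*)-r(a_n-d)$. Let $n\to\infty$, and take the supremum over $d$.

(d) Let $a_0\in A$, and take $(a_n)$ as in (b). By (8), $\frac12(1-\rho)\|a_n-d\|^2\le r(a_n-d)\to0$. So $d\in A$, and $q(d-a_0)=\lim_nq(a_n-a_0)\ge0$. ∎

We call $A$ *hypopositive* if, for each $d\in A$, (8) holds with some $\rho<1$, which may depend on $d$. Every $L$-positive set is hypopositive.

**Theorem 6.2.** *A closed subset $A$ of $B$ is $L$-positive and quasidense if, and only if, it is hypopositive and polar-negative. In that case it is maximally $L$-positive.*

**Proof.** Suppose that $A$ is hypopositive and polar-negative. By Theorem 6.1(b,d), it is quasidense and $L$-positive. Theorem 6.1(d) with $\rho=0$ gives maximality.

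Conversely, let $A$ be $L$-positive and quasidense. Let $K$ be normal to $A$ at a point, which we may take to be $0$. Put $\varphi:=\Phi_A-q$. Since $\varphi(b)\ge\frac12\|a-b\|^2-r(a-b)$ for all $a\in A$, quasidensity gives
$$\varphi\ge\tfrac12\operatorname{dist}(\cdot,A)^2.\tag{10}$$
(For monotone sets of type (NI), compare [19].) We claim that
$$b^*\in\partial\Phi_A(b)\quad\Longrightarrow\quad b^*-Lb\in N.\tag{11}$$
Indeed, for $a\in A$ we have $q(a)=\Phi_A(a)\ge q(b)+\langle a-b,b^*\rangle$. This can be written as $\langle a-b,b^*-Lb\rangle\le q(a-b)$. By (1), $\sigma(c,b^*-Lb)\le r(a-b-c)$ for every $c\in B$. Taking the infimum over $a$ proves (11).

Let $\varepsilon>0$, and let $M$ be a Lipschitz constant for $p:=p_{K,\varepsilon}$. Choose $\delta>0$ such that $p\ge0$ on $\{a\in A\colon\|a\|\le2\delta\}$, and choose $k>0$ such that $M^2/(2k)<\varepsilon\delta$.

Let $\|b\|\le\delta$. Since $0\in A$, only points of norm at most $2\delta$ matter in computing $\operatorname{dist}(b,A)$. So, by (10),
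$$p(b)+k\varphi(b)\ge-M\operatorname{dist}(b,A)+\tfrac k2\operatorname{dist}(b,A)^2\ge-\frac{M^2}{2k}.$$
Also $p(0)+k\varphi(0)=0$. Apply Ekeland's principle to $p+k\varphi$ on the closed ball of radius $\delta$, starting at $0$. We obtain $b$ with $\|b\|<\delta$ at which $G-kq$ has a finite local minimum, where
$$G:=p+\varepsilon\|\cdot-b\|+k\Phi_A.$$
Since $G$ is convex and $q$ has derivative $Lb$ at $b$, we have $kLb\in\partial G(b)$. The sum formula gives $b^*\in\partial\Phi_A(b)$ with $k(b^*-Lb)\in K+2\varepsilon U$. By (11), $\operatorname{dist}(K,N)\le2\varepsilon$. Since $\varepsilon$ is arbitrary, $A$ is polar-negative. ∎

The range $\rho<1$ is optimal. Every set satisfies (8) with $\rho=1$, and the whole space $E\times E^*$ is polar-negative but not monotone.

Our next result contains all four parts of [17, Theorem 5.3], and shows that the first three need no positivity assumption.

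**Corollary 6.3.** *Suppose that $B$ has a Banach SNL dual. Let $A$ be any closed linear subspace such that $\widetilde q\le0$ on $A^0$. Then, for all $d\in B$ and $b^*\in B^*$,*
$$\inf_{c\in A-d}r(c)=0,\qquad\inf_{c\in A-d}\big[q(c)-\langle c,b^*\rangle\big]\le\tfrac12\|b^*\|^2,$$
$$\inf_{a\in A}\widetilde q(b^*-La)\le\widetilde q(b^*-Ld)+\tfrac12\|b^*-Ld\|^2 .$$
*If also $q\ge-\frac\rho2\|\cdot\|^2$ on $A$ for some $\rho<1$, then $A$ is maximally $L$-positive.*

**Proof.** By Remark 2.2 and Lemma 5.2, $A$ is polar-negative, and so is $A-d$. The first assertion follows from Theorem 6.1(b). The second is Theorem 6.1(c) for $A-d$, together with $s(b^*)\ge\sigma(0,b^*)$. For the third, Theorem 6.1(c) bounds the left side by $\widetilde q(b^*)-\sigma(d,b^*)$, and we apply (2). The last assertion follows from Theorem 6.2. ∎

In the same way, Lemma 5.2 and Theorem 6.2 contain [18, Theorem 9.3].

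## 7. Nonlinear monotone sets

In this section $E$ is an arbitrary Banach space, and the notation is that of Example 3.1. We call $A\subset E\times E^*$ *pointwise hypomonotone* if, for each $(x,x^*)\in A$, there exists $\kappa>0$ such that
$$\langle y-x,y^*-x^*\rangle\ge-\kappa\|y-x\|^2\qquad\big((y,y^*)\in A\big).$$
Hypomonotonicity, as used in [7], requires one $\kappa$ for all points.

**Theorem 7.1.** *A closed subset $A$ of $E\times E^*$ is maximally monotone of type (NI) if, and only if, it is pointwise hypomonotone and polar-negative.*

**Proof.** "Only if" follows from Lemma 3.2 and Theorem 6.2.

For "if", fix $d\in A$, with constant $\kappa$, and give $E$ the norm $2\sqrt\kappa\,\|\cdot\|$. Neither $N$ nor the normal sets change, and (8) now holds with $\rho=\frac12$. By Theorem 6.1(d), $q(a-d)\ge0$ for all $a\in A$. Since $d$ is arbitrary, $A$ is monotone. It is maximal by Theorem 6.2, and Theorem 6.1(c) gives (4). ∎

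It follows that type (NI) is a local property. For local and global maximality in Hilbert spaces, see [13, Section 6].

**Corollary 7.2.** *Let $A$ be nonempty, closed and pointwise hypomonotone. Suppose that each point of $A$ has a neighborhood in which $A$ coincides with some maximally monotone set of type (NI). Then $A$ is maximally monotone of type (NI).*

**Proof.** Apply Theorem 7.1 in both directions, using the fact that polar-negativity is local. ∎

For continuous linear operators, the next result is due to Bauschke and Borwein [1].

**Corollary 7.3.** *Let $T\colon E\to E^*$ be monotone and Fréchet differentiable. Its graph is maximally monotone of type (NI) if, and only if, the adjoint of $T'(x)$ is monotone for every $x\in E$.*

**Proof.** Let $G_x$ be the graph of $T'(x)$. Since $(h,T(x+h)-Tx)=(h,T'(x)h)+o(\|h\|)$, the normal sets to the graph of $T$ at $(x,Tx)$ are the normal sets to $G_x$ at $0$. By Lemma 5.2, the graph of $T$ is therefore polar-negative exactly when $G_x^0\subset N$ for all $x$. Now apply Theorem 7.1. ∎

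## 8. The Asplund hypothesis and Fréchet normals

**Lemma 8.1.** *For a nonempty closed subset $A$ of a Banach SNL space $B$, consider the following conditions.*

(a) *$A$ is polar-negative.*

(b) *The conclusion of Theorem 6.1(b) holds for all $d\in B$.*

(c) *Every Fréchet normal to $A$ belongs to $N$.*

*Then (a)⟹(b)⟹(c). All three are equivalent if $B$ is an Asplund space or $A$ is a linear subspace.*

**Proof.** The first implication is Theorem 6.1(b).

Assume (b). Let $b^*$ be a Fréchet normal at a point that we may take to be $0$. Fix $c\in B$, and choose $R$ such that $r(u-c)-q(u)\le1$ implies $\|u\|\le R$. Given $\varepsilon>0$, choose $t>0$ such that $\langle a,b^*\rangle\le\varepsilon\|a\|$ for all $a\in A$ with $\|a\|\le tR$.

Apply (b) with $a_0=0$ and $d=tc$, and put $u_n:=a_n/t$. Then $\limsup_n[r(u_n-c)-q(u_n)]\le0$. So, for large $n$, $\|u_n\|\le R$ and $\langle u_n,b^*\rangle\le\varepsilon R$. By (1), $\sigma(c,b^*)\le\varepsilon R$. Since $\varepsilon$ and $c$ are arbitrary, $b^*\in N$.

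Finally, assume (c). If $A$ is linear, then (a) follows from Lemma 5.2. If $B$ is Asplund and $K$ is normal to $A$ at $a$, apply the fuzzy sum rule to $p_{K,\varepsilon}(\cdot-a)$. It gives a Fréchet normal in $K+2\varepsilon U$. Hence $\operatorname{dist}(K,N)=0$. ∎

We do not know whether (b) implies (a) for all closed sets in all Banach SNL spaces. The next theorem shows that (c) does not.

For $A\subset E\times E^*$, condition (c) reads
$$\langle y^*,y^{**}\rangle\le0\quad\text{for every Fréchet normal }(y^*,y^{**})\text{ to }A.\tag{12}$$
This is the positive semidefiniteness of the regular coderivative used in [7]. By Theorem 7.1, it holds for every maximally monotone set of type (NI).

**Theorem 8.2.** *For a Banach space $E$, the following are equivalent.*

(a) *$E$ and $E^*$ are Asplund spaces.*

(b) *Every nonempty closed pointwise hypomonotone subset of $E\times E^*$ that satisfies (12) is maximally monotone of type (NI).*

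(c) *Every nonempty closed monotone subset of $E\times E^*$ that satisfies (12) is maximally monotone.*

**Proof.** A product of two Asplund spaces is Asplund, so (a)⟹(b) by Lemma 8.1 and Theorem 7.1. Clearly (b)⟹(c).

Suppose that $X$ is not Asplund, where $X=E$ or $X=E^*$. It is known that $X$ then has a proper closed subset with no nonzero Fréchet normal (see [15, Section 2.2]). We include the argument.

Let $|\cdot|$ be an equivalent, nowhere Fréchet differentiable norm on $X$, and let $S:=\{x\colon|x|\ge1\}$. Suppose that $x^*\ne0$ is a Fréchet normal to $S$ at $x$. Then $|x|=1$. Choose $u^*\in X^*$ with $|u^*|=\langle x,u^*\rangle=1$. Since $S$ contains the half-space $\{u^*\ge1\}$, we have $x^*=-\lambda u^*$ for some $\lambda>0$. Testing normality at the points $(x+h)/|x+h|$ gives
$$0\le|x+h|-1-\langle h,u^*\rangle\le o(|h|).$$
So $|\cdot|$ is Fréchet differentiable at $x$, a contradiction.

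Let $A:=S\times\{0\}$ if $X=E$, and $A:=\{0\}\times S$ if $X=E^*$. Every Fréchet normal to $A$ has a zero component, so (12) holds. The set $A$ is closed and monotone. It is not maximal, since $(0,0)$ can be adjoined. Thus (c) fails. ∎

Condition (a) holds for all reflexive spaces, and also for the James space.

## 9. Reflexivity and the Brezis–Browder theorem

Maximally monotone operators that are not of type (D) were constructed on $\ell^1$ by Gossez [10] and on $c_0$ by Bueno and Svaiter [6]. In [3] they were constructed on every space containing $c_0$, $\ell^1$, the James space or its dual. The following proof transfers the triangular pattern of Gossez's operator to an arbitrary nonreflexive space.

**Theorem 9.1.** *For a Banach space $E$, the following are equivalent.*

(a) *$E$ is reflexive.*

(b) *Every maximally monotone subset of $E\times E^*$ is of type (NI), or equivalently of type (D).*

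(c) *Every maximally monotone linear subspace of $E\times E^*$ has a monotone adjoint.*

**Proof.** If $A$ is maximally monotone, then $\inf_{a\in A}q(a-d)\le0$ for all $d\in E\times E^*$. This gives (a)⟹(b). Theorem 7.1 and Lemma 5.2 give (b)⟹(c).

Suppose that $E$ is not reflexive. By a theorem of James [12], there are bounded sequences $(x_n)$ in $E$ and $(f_n)$ in $E^*$ such that $\langle x_m,f_n\rangle$ equals $1$ for $n\le m$ and $0$ for $n>m$. Put $x_n^*:=-\frac12(f_n+f_{n+1})$ and $b_n:=(x_n,x_n^*)$. Then
$$\langle x_m,x_n^*\rangle=\begin{cases}-1&(n<m),\\-\frac12&(n=m),\\0&(n>m).\end{cases}\tag{13}$$
So $\langle b_m,Lb_n\rangle=-1$ for all $m$ and $n$. Consequently $q=0$ on $V:=\operatorname{span}\{b_n-b_1\colon n\ge1\}$.

By Zorn's lemma, there is a subspace $A\supset V$ that is maximal among the monotone linear subspaces. Suppose that $A\cup\{d\}$ is monotone. For $a\in A$ and $\lambda\neq0$ we have $q(a+\lambda d)=\lambda^2q(d+a/\lambda)\ge0$. So $A+\mathbb Rd$ is monotone, and $d\in A$. Thus $A$ is maximally monotone.

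For $a\in A$, $v\in V$ and all $\lambda\in\mathbb R$,
$$0\le q(a+\lambda v)=q(a)+\lambda\langle a,Lv\rangle.$$
Hence $L(V)\subset A^0$. Let $(y^*,y^{**})$ be a weak\* cluster point of the bounded sequence $Lb_n=(x_n^*,\widehat{x_n})$. Since $A^0$ is weak\*-closed,
$$(y^*-x_1^*,\ y^{**}-\widehat{x_1})\in A^0 .$$
By (13), $\langle x_m,y^*\rangle=0$ for every $m$, and therefore $\langle y^*,y^{**}\rangle=0$. Again by (13), $\langle x_1^*,y^{**}\rangle=-1$. It follows that
$$\langle y^*-x_1^*,\ y^{**}-\widehat{x_1}\rangle=0-0+1-\tfrac12>0 .$$
So $A^0\not\subset N$, the adjoint of $A$ is not monotone, and (c) fails. ∎
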